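\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{table}{section}

\newcommand{\A}{\mathrm{A}} \newcommand{\Sy}{\mathrm{S}} \newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}} \newcommand{\N}{\mathrm{N}} \newcommand{\Pa}{\mathrm{P}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\GU}{\mathrm{GU}} \newcommand{\GO}{\mathrm{O}}
\newcommand{\SU}{\mathrm{SU}} \newcommand{\Sp}{\mathrm{Sp}} \newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}} \newcommand{\PSU}{\mathrm{PSU}} \newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PGaU}{\mathrm{P\Gamma U}} \newcommand{\bbF}{\mathbb{F}} \newcommand{\calB}{\mathcal{B}}
\newcommand{\lcm}{\mathrm{lcm}}
\renewcommand{\le}{\leqslant} \renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
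\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A sharp gap for factorizations of unitary groups]{A sharp gap theorem for factorizations of almost simple unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every almost simple unitary group $G$ we find the largest size of a product $HK$ of two subgroups with $HK\neq G$. The classification of the factorizations of $G$ therefore holds under a weaker, numerical hypothesis, whose constant is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Subgroups $H$ and $K$ of a finite group $G$ give a \emph{factorization} of $G$ when the set $HK$ is the whole group. We are interested in \emph{almost simple} groups, which lie between a nonabelian simple group, their \emph{socle}, and its automorphism group. This paper asks how much of $G$ the set $HK$ must be known to cover before one can conclude that $G=HK$.

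\begin{problem}\label{Prb}
Given an almost simple group $G$, find the maximum of $|HK|$ over all subgroups $H$ and $K$ with $HK\neq G$.
\end{problem}

The factorizations themselves are now known. Hering, Liebeck and Saxl~\cite{HLS} treated the exceptional groups of Lie type. Liebeck, Praeger and Saxl~\cite{LPS} treated the alternating groups and found all factorizations with maximal factors, and Giudici~\cite{Giudici} treated the sporadic groups. Solvable factors were determined in~\cite{LX,BL,FLLWXZ}. For unitary groups, Li, Wang and Xia~\cite[Theorem~1.2]{LWX} classified the factorizations with nonsolvable factors, with one family described by an implicit condition. Guralnick, Li, Wang and Xia~\cite{GLWX} made that family explicit and finished the classification for all classical groups. Subgroups that are transitive on subspaces are studied in~\cite{GGP}.

All these results assume that $HK$ is exactly $G$. That assumption makes $|G:K|$ divide $|H|$, and the divisibility is no longer available when $HK$ is only known to be large. We solve Problem~\ref{Prb} for all unitary groups. Let $e$ be the largest odd integer with $e\le n$, and put
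\[
\theta(n,q)=
\begin{cases}
2^{n-1}+2^{n/2-1}&\text{if $q=2$ and $4\mid n$,}\\
q^e+1&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{Thm}
Let $G$ be almost simple with socle $L=\PSU_n(q)$, where $n\ge3$ and $(n,q)\neq(3,2)$. Then for arbitrary subgroups $H$ and $K$ of $G$,
\begin{equation}\label{EqnMain}
G=HK\quad\text{if and only if}\quad|HK|>\Big(1-\frac1{\theta(n,q)}\Big)|G|.
\end{equation}
For every such $G$, the pair $(H,K)$ in Table~$\ref{TabSharp}$ satisfies $|HK|=(1-1/\theta(n,q))|G|$.
\end{theorem}

\begin{corollary}
Let $H$ and $K$ be nonsolvable subgroups of $G$, neither containing $L$. Then the inequality in~\eqref{EqnMain} holds precisely when $(G,H,K)$ is one of the factorizations classified in~\cite[Theorem~1.2]{LWX} and~\cite{GLWX}.
\end{corollary}

\begin{remark}
\begin{enumerate}[(I)]
\item Equivalently, in any transitive action of $G$, a subgroup is transitive as soon as one of its orbits misses a proportion less than $1/\theta(n,q)$ of the points.
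\item In Table~\ref{TabSharp}, $H$ and $K$ are the stabilizers in $G$ of the objects listed, which lie in the natural module $V$.
\item The proof quotes the maximal factorizations from~\cite{LPS} and known results on maximal subgroups. It does not use~\cite{LWX,GLWX} or a computer. Section~\ref{SecRed}, which treats a subspace stabilizer together with an arbitrary second subgroup, does not depend on the classification of finite simple groups.
\end{enumerate}
\end{remark}

\begin{table}[htbp]
\caption{Pairs attaining the bound}\label{TabSharp}
\small
\begin{tabular}{|l|l|l|l|}
\hline
Row & Case & $H$ stabilizes & $K$ stabilizes\\
\hline
1 & $q>2$ or $4\nmid n$ & a maximal totally singular & a singular $1$-space\\
 & & subspace $U$ & not in $U$\\
\hline
2 & $q=2$ and $4\mid n$ & $\{X,X^\perp\}$, where $V=X\perp X^\perp$ & a nonsingular $1$-space\\
 & & and $\dim X=n/2$ & not in $X\cup X^\perp$\\
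\hline
\end{tabular}
\end{table}

\section{Preliminaries}

Here $G$ is any finite group. The \emph{defect} of a pair of subgroups is
\[
\delta_G(H,K)=\delta_G(K,H)=1-|HK|/|G|.
\]
If $K$ is the stabilizer of a point in a transitive action, the defect is the proportion of points outside the $H$-orbit of that point.

\begin{lemma}\label{LemDefect}
Let $\delta=\delta_G(H,K)$.
\begin{enumerate}[{\rm(a)}]
\item If $1-\delta=u/v$ in lowest terms, then $u$ divides $|H|$ and $|K|$, and $v$ divides $|G:H|$ and $|G:K|$.
\item If $H\le A\le G$, then $\delta_G(A,K)\le\delta$. If also $G=AK$, then $\delta=\delta_A(H,A\cap K)$.
\item If $N\trianglelefteq G$ and $0<\delta<1/|N|$, then $0<\delta_{G/N}(HN/N,KN/N)\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from $1-\delta=|H:H\cap K|/|G:K|$ and symmetry. The same formula gives~(b), since $G=AK$ implies $|G:K|=|A:A\cap K|$. The defect in~(c) equals $\delta_G(HN,K)\le\delta$. If it were $0$, then (a) and~(b) would give $\delta\ge1/|HN:H|\ge1/|N|$.
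\end{proof}

The next inequality is due to Goldstein, Guralnick and Isaacs~\cite{GGI}.

\begin{lemma}\label{LemSupport}
Let $G$ be transitive on $\Omega$. A nonzero function lying in a $G$-invariant space of functions on $\Omega$ of dimension at most $D$ is nonzero on at least $|\Omega|/D$ points.
\end{lemma}

\begin{proof}
At most $D$ of its translates span all its translates, and the supports of these must cover $\Omega$.
\end{proof}

Part~(b) below is the standard eigenvalue bound, see~\cite{AC}. The \emph{density} of $\Sigma\subseteq\Omega$ is $|\Sigma|/|\Omega|$, and an \emph{arc} is an ordered pair of adjacent vertices.

\begin{lemma}\label{LemGraph}
Consider a regular graph of valency $s$ on $\Omega$.
\begin{enumerate}[{\rm(a)}]
\item Suppose that the graph is connected and that $\Gamma\neq\Omega$ is an orbit of a group of automorphisms. Then all vertices of $\Gamma$ have the same number $c\ge1$ of neighbours in $\Delta=\Omega\setminus\Gamma$, and $c|\Gamma|\le s|\Delta|$.
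\item Suppose that the eigenvalues on functions of sum zero are at most $r$. Then a set $\Sigma$ of density $\alpha$ contains at most $(\alpha s+(1-\alpha)r)|\Sigma|$ arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), count the edges between $\Gamma$ and $\Delta$. For~(b), write the indicator function $1_\Sigma$ as the constant $\alpha$ plus a function of sum zero.
\end{proof}

\begin{lemma}\label{LemMean}
Let $w>0$ and $\delta_G(H,K)<1/(w+1)$. Suppose that $F\colon G\to\{0,1,\dots,N\}$ is constant on $HK$ and has mean $\mu$ with $0<\mu<N$. Then the least positive element of $(w+1)\mu+w\mathbb{Z}$ is less than $N$.
\end{lemma}

\begin{proof}
Let $c$ be the value on $HK$ and $\delta$ the defect. Then $c(1-\delta)\le\mu\le c+\delta(N-c)$. Together with $0<\mu<N$, this gives $0<(w+1)\mu-cw<N$.
\end{proof}

\section{Notation}

From now on $G$, $L$ and $e$ are as in Theorem~\ref{Thm}, and $q=p^f$ with $p$ prime, so that $2f\le q$. Put $m=\lfloor n/2\rfloor$, $\theta=\theta(n,q)$ and $\theta_0=q^e+1$. Then $\theta\ge\theta_0$ and $\theta\ge10$.

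Let $\beta$ be the Hermitian form on $V=\bbF_{q^2}^n$. \emph{Points} and \emph{lines} are subspaces of dimension $1$ and $2$, and when counting we identify a subspace with its set of points. The stabilizers in $G$ of a totally singular and of a nondegenerate $k$-space are $\Pa_k$ and $\N_k$. A $d$-space has $[d]=(q^{2d}-1)/(q^2-1)$ points. If it is nondegenerate, then it has $z_d$ vectors of norm $0$, $\sigma_d$ singular points and $\nu_d$ nonsingular points, where
\[
z_d=q^{2d-1}+(-1)^d(q-1)q^{d-1},\qquad\sigma_d=\frac{z_d-1}{q^2-1},\qquad\nu_d=\frac{q^{d-1}(q^d-(-1)^d)}{q+1}.
\]
We have $\sigma_n=[m]\theta_0$, $z_d\le\frac54q^{2d-1}$ and $\nu_d\ge q^{d-1}$. A line through a nonsingular point is either nondegenerate, with $q^2-q$ nonsingular points, or \emph{tangent}, with $q^2$ nonsingular points.

For $m\ge2$ we need two connected graphs, see~\cite{BCN}. The \emph{collinearity graph} joins distinct orthogonal singular points. Its valency is $\kappa=[m-1](q^e+q^2)$, and its other eigenvalues are $q^{2m-2}-1$ and $-q^{e-2}-1$. The \emph{dual polar graph} joins two totally singular $m$-spaces if they share a hyperplane. With $t=q^{e-2m+2}\in\{q,q^3\}$, each such hyperplane lies in $t+1$ vertices, the valency is $t[m]$, and the other eigenvalues are $t[m-i]-[i]$ for $1\le i\le m$. Vertices $x,x'$ at distance $2$ have $q^2+1$ common neighbours, one through each hyperplane of $x$ containing $x\cap x'$.

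A pair of subgroups of a finite group is \emph{bad} if its defect lies strictly between $0$ and $1/\theta$. Likewise, let $\Gamma$ be an orbit of $H\le G$ on a transitive $G$-set $\Omega$, and write $\Delta=\Omega\setminus\Gamma$ and $\delta=|\Delta|/|\Omega|$. We call $\Gamma$ \emph{bad} if $0<\delta<1/\theta$. In that case
\begin{equation}\label{EqnBad}
|\Gamma|>q^e|\Delta|>0.
\end{equation}
The symbols $\Gamma$, $\Delta$ and $\delta$ have this meaning whenever a bad orbit is under discussion.

\section{Infinite families: reducible subgroups}\label{SecRed}

We begin with the examples, and then study the bad orbits of an arbitrary subgroup $H\le G$ on subspaces.

\begin{lemma}\label{LemSharp}
The pairs in Table~$\ref{TabSharp}$ have defect $1/\theta$.
\end{lemma}

\begin{proof}
In Row~1, a singular point outside $U$ is outside $U^\perp$. In Row~2, a nonsingular vector outside $X\cup X^\perp$ has one component of norm $1$ and one nonzero component of norm $0$. In each row, Witt's theorem shows that the stabilizer in $\GU(V)$ of the first object is transitive on the choices for the second. The joint stabilizer contains elements of every determinant, so the same holds in $\SU(V)$. The defects are thus $[m]/\sigma_n=1/\theta_0$ and $2\nu_m/\nu_n=1/(2^{n-1}+2^{m-1})$.
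\end{proof}

The next proof adapts the eigenvalue method used for tight sets of polar spaces, see~\cite{BKLP}.

\begin{lemma}\label{LemP1}
$H$ has no bad orbit on singular points.
\end{lemma}

\begin{proof}
Suppose it has. Then $0<|\Delta|<[m]$, so $m\ge2$. By Lemma~\ref{LemGraph}(a) and~\eqref{EqnBad}, each point of $\Gamma$ is orthogonal to the same number $c$ of points of $\Delta$, where $c<\kappa/q^e\le2q^{2m-4}\le q^{e-2}$. Let $M$ be the adjacency matrix of the collinearity graph plus the identity, and put
\[
g=(M+q^{e-2}I)1_\Delta-c.
\]
Then $g$ vanishes on $\Gamma$ and is positive on $\Delta$. It has no component in the eigenspace of $M$ for $-q^{e-2}$. Let $S$ be the sum of its values. Since $\kappa+1-q^{2m-2}=[m-1]\theta_0$, for each point $x$ we have
\[
S\ge(Mg)(x)=q^{2m-2}g(x)+\frac{[m-1]}{[m]}S.
\]
Hence $g(x)\le S/[m]$. Summing over $\Delta$ gives $|\Delta|\ge[m]$, a contradiction.
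\end{proof}

\begin{lemma}\label{LemPm}
$H$ has no bad orbit on totally singular $m$-spaces.
\end{lemma}

\begin{proof}
Suppose it has. By Lemma~\ref{LemP1} we have $m\ge2$, and we work in the dual polar graph. As $t[m]<2q^e$, each vertex of $\Gamma$ has exactly one neighbour in $\Delta$. So every common neighbour of two members of $\Delta$ belongs to $\Delta$.

The vertices of $\Delta$ with a neighbour in $\Gamma$ form a single $H$-orbit. If this orbit were not $\Delta$, some $x\in\Delta$ with all its neighbours in $\Delta$ would be at distance $2$ from some $z\in\Gamma$, and $z$ would have at least $q^2+1$ neighbours in $\Delta$. Thus $H$ is transitive on $\Delta$. Each $x\in\Delta$ then has
\[
d=t[m]-|\Gamma|/|\Delta|<t[m]-q^e=t[m-1]
\]
neighbours in $\Delta$. The quotient matrix of the partition $\{\Delta,\Gamma\}$ shows that $d-1$ is an eigenvalue of the graph.

Call a hyperplane of $x$ \emph{full} if it lies in a second member of $\Delta$. All $t+1$ vertices through a full hyperplane are in $\Delta$. Let $x\cap y$ and $x\cap y'$ be distinct full hyperplanes, with $y,y'\in\Delta$. Then $y$ and $y'$ are at distance $2$, so they have a further common neighbour $x'\in\Delta$, and $x\cap x'=x\cap y\cap y'$. The common neighbours of $x$ and $x'$ lie in $\Delta$, so every hyperplane of $x$ containing $x\cap y\cap y'$ is full. Therefore the full hyperplanes form a subspace of the dual of $x$, and $d=t[j]$ with $0\le j\le m-2$.

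For some $i$ with $1\le i\le m$ we now have $t[j]-1=t[m-i]-[i]$, that is,
\[
t([m-i]-[j])=q^2[i-1].
\]
This fails for $i=1$ because $j<m-1$. For $i\ge2$ the right side has $p$-part $q^2$, while the left side is zero or has $p$-part an odd power of $q$.
\end{proof}

\begin{lemma}\label{LemMiddle}
Suppose that $H$ has a bad orbit on totally singular $k$-spaces with $1<k<m$, or on nondegenerate $k$-spaces with $1<k<n/2$. Then $H$ is transitive on singular points.
\end{lemma}

\begin{proof}
Let $\Sigma$ be an $H$-orbit on singular points of density $\alpha\le1/2$, and let $c$ be the value of $|\Sigma\cap X|$ for $X\in\Gamma$. It suffices to prove that $c=0$. Indeed, averaging over $X$ then shows that the union of all such orbits has density at most $\delta$. Its complement is a single orbit, and Lemma~\ref{LemP1} applies. So assume that $c\ge1$.

\emph{Totally singular spaces.} Here $c<[k]$, as otherwise $\alpha\ge1-\delta$. Let $U$ be a totally singular $m$-space. Since $k<m$, a function on the points of $U$ is determined by its sums over $k$-subspaces. As $1_{\Sigma\cap U}$ is not the constant $c/[k]$, the function $X\mapsto|\Sigma\cap X|-c$ on the $k$-subspaces of $U$ is nonzero. It vanishes on $\Gamma$, and it lies in the $\GL(U)$-invariant span of the $[m]$ functions $X\mapsto1_X(x)$, where $x$ is a point of $U$. By Lemma~\ref{LemSupport}, a proportion at least $1/[m]$ of these subspaces lie in $\Delta$. Averaging over $U$ gives $\delta\ge1/[m]>1/\theta$, a contradiction.

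\emph{Nondegenerate spaces.} Here $e\ge2k+1\ge5$. Choose uniformly at random a nondegenerate $k$-space $X$ and nonzero singular vectors $x\in X$ and $u\in X^\perp$. Let $E$ be the event that $\langle x\rangle\in\Sigma$ and $\langle x+u\rangle\notin\Sigma$. These two points form a uniformly distributed arc of the collinearity graph, so Lemma~\ref{LemGraph}(b) gives
\begin{equation}\label{EqnExpand}
\frac{\Pr(E)}{\alpha}\ge(1-\alpha)\Big(1-\frac{q^2-1}{q^e+q^2}\Big)\ge\frac{11}{24}.
\end{equation}

Put $Y=X+\langle u\rangle$. The complements of $\langle u\rangle$ in $Y$ are the spaces $X_\varphi=\{w+\varphi(w)u\mid w\in X\}$ with $\varphi\in X^*$, and
\[
|\Sigma\cap X_\varphi|=\sum_{\langle w\rangle}g_w(\varphi(w)),\qquad\text{where }g_w(a)=1_\Sigma(\langle w+au\rangle)
\]
and the sum is over the singular points of $X$. For uniform $\varphi$ the summands are pairwise independent. So the sum is constant only if every $g_w$ is constant, and then $E$ does not occur. Call $Y$ \emph{mixed} if the sum is not constant.

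Sums of the displayed form, with arbitrary functions $g_w$, make up a translation-invariant space of dimension $z_k$ that contains the constants. By Lemma~\ref{LemSupport}, if $Y$ is mixed then a proportion at least $1/z_k$ of the $X_\varphi$ lie in $\Delta$. Given $Y$, the space $X$ is uniform among these complements. Hence $Y$ is mixed with probability at most $z_k\delta$. Separating the cases $X\in\Delta$ and $X\in\Gamma$, we get
\[
\Pr(E)\le\delta+\frac{c}{\sigma_k}z_k\delta\le\frac{c}{\sigma_k}(\sigma_k+z_k)\delta.
\]
Now $\alpha\ge(1-\delta)c/\sigma_k$ and $\sigma_k+z_k\le\frac53q^{2k-1}$. Thus $\Pr(E)/\alpha<\frac53q^{2k-1-e}\le\frac{5}{12}$, contrary to~\eqref{EqnExpand}.
\end{proof}

We turn to nonsingular points. A set $C$ of them is \emph{closed} if, for any two distinct nonorthogonal $x,y\in C$, all nonsingular points of the line $xy$ belong to $C$. It is \emph{connected} if its nonorthogonality graph is connected.

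\begin{lemma}\label{LemClosed}
If $H$ has a bad orbit on nonsingular points, then $\Delta$ is closed.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{EqnSmall}
|\Delta|<\nu_n/\theta_0\le q^{2m}/(q+1)<q^{n-1}.
\end{equation}
An $H$-invariant set of fewer than $|\Gamma|$ points misses $\Gamma$, and we use this repeatedly. If $n$ is odd, the lines joining two points of $\Delta$ cover at most $q^2|\Delta|^2<q^n|\Delta|<|\Gamma|$ points, and we are done. Let $n$ be even. Then $e=n-1$ and $|\Delta|^2<|\Gamma|$.

\emph{Step 1: counting pairs.} Let $M$ be the matrix of orthogonality on nonsingular points, and $T$ the matrix of the relation of spanning a tangent line. The valencies are $\nu_{n-1}=q^{n-2}\theta_0/(q+1)$ and $(q^{n-2}-1)\theta_0$. Write $J$ for the all-one matrix. The orthogonality matrix of all points of $V$ has square $q^{2n-4}I+[n-2]J$, so $\|Mg\|\le q^{n-2}\|g\|$ whenever $g$ has sum zero. The perpendicular space of a nondegenerate line has $\nu_{n-2}$ nonsingular points, and that of a tangent line has $q^2\nu_{n-3}$. Hence
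\[
M^2=(q^{2n-4}-q^{2n-5}+q^{n-3})I+q^{n-3}T+\nu_{n-2}J,
\]
and the eigenvalues of $T$ on functions of sum zero are at most $q^{n-2}-1$. Let $n_\perp$ and $n_T$ be the numbers of ordered orthogonal and tangent pairs in $\Delta$. Lemma~\ref{LemGraph}(b) and~\eqref{EqnBad} give
\begin{equation}\label{EqnPairs}
n_\perp\le\frac{q+2}{q+1}\,q^{n-2}|\Delta|<\frac{|\Gamma|}{q-1},\qquad n_T\le2q^{n-2}|\Delta|<\frac{|\Gamma|}{f}.
\end{equation}

\emph{Step 2: tangent lines.} The nonsingular points of a tangent line form an affine line over $\bbF_{q^2}$, and $G$ maps such lines to one another semiaffinely. Let $\lambda\in\bbF_{q^2}$ satisfy $\lambda^q=\lambda$ or $\lambda^q=1-\lambda$. Then $\lambda$ and $1-\lambda$ have at most $2f$ conjugates over $\bbF_p$ between them. Consider the points $x+\lambda'(y-x)$, where $\lambda'$ is one of these conjugates and $\{x,y\}\subseteq\Delta$ is a tangent pair. They form an $H$-invariant set of size at most $fn_T<|\Gamma|$, and so lie in $\Delta$. Every element of $\bbF_{q^2}$ with nonzero trace over $\bbF_q$ is an $\bbF_q$-multiple of one with trace $1$. Thus, starting from $0$ and $1$, these operations produce $\bbF_q$ and all elements of nonzero trace. For $q=2$ this is all of $\bbF_{q^2}$. For $q>2$ each remaining element lies on an affine $\bbF_q$-line through two elements already produced. So a tangent line through two points of $\Delta$ misses $\Gamma$.

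\emph{Step 3: nondegenerate lines.} Suppose that a nondegenerate line $\ell$ meets $\Gamma$ and contains distinct nonorthogonal $x,y\in\Delta$. Put $Z=\ell\cap\Delta$, $a=|Z|$ and $x^*=\ell\cap x^\perp$. The map $(x,y)\mapsto x^*$, defined on all pairs in $\Delta$ spanning a nondegenerate line, is $H$-equivariant and takes fewer than $|\Gamma|$ values. So $Z$ is invariant under $*$, and $a$ is even with $a\ge4$.

Let $s$ be the length of an $H_\ell$-orbit on $\ell\cap\Gamma$. Then $|\Gamma|\le s|\ell^H|$. Also $a|\ell^H|\le n_\perp$, so~\eqref{EqnPairs} gives $s>a(q-1)$. As $s\le q^2-q-a$, we obtain $a\le q-2$. In particular $q\ge7$.

Let $Y$ be the intersection with $\PGU_2(q)\cong\PGL_2(q)$ of the group induced by $H_\ell$ on $\ell$. It has index at most $2f$ in that group. For $z\in Z$, the stabilizer $Y_z$ is cyclic of some order $h$ dividing $q+1$, and is semiregular on $\ell\setminus\{z,z^*\}$. Since $s\le2fah$, we have
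\begin{equation}\label{EqnRot}
7\le q\le2fh,\qquad h\mid q+1,\qquad\lcm(2,h)\le a-2\le q-4.
\end{equation}
If $h\le5$, the first two conditions leave $(q,h)=(7,4)$, $(8,3)$ and $(9,5)$, and each violates the third. So $Y_x$ and $Y_y$ have orders at least $6$ dividing $q+1$, and they have different fixed points. By Dickson's list of subgroups~\cite[II.8.27]{Huppert}, $\PSL_2(q_0)\le Y\le\PGL_2(q_0)$ with $q=q_0^r$ and $q_0\ge5$, and $h$ divides $q_0\pm1$.

If $r=1$, then $Y$ is transitive on the nonsingular points of $\ell$, although $\ell$ meets both $\Gamma$ and $\Delta$. If $r=2$, then $h$ divides both $q-1$ and $q+1$. If $r\ge3$, then $2fh\le rq_0(q_0+1)<q_0^r$, contrary to~\eqref{EqnRot}. All three cases are impossible.
\end{proof}

\begin{lemma}\label{LemGrowth}
Let $C$ be a closed connected set spanning a $d$-space. If a hyperplane $Y$ of $V$ does not contain $C$, then $|C\setminus Y|\ge q^{d-1}$.
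\end{lemma}

\begin{proof}
By a reflection with centre a nonsingular point $y$ we mean an element of $\GU(V)$ fixing every vector of $y^\perp$. The reflections with centres in $C$ preserve $C$. Let $\ell$ be a line through two nonorthogonal points of $C$. If $\ell$ is tangent, the reflections centred on it induce all maps $z\mapsto y+\lambda(z-y)$ with $\lambda^{q+1}=1$ of the affine line. Otherwise $q\ge3$ and they generate $\GU_2(q)$. In both cases they generate a group transitive on the nonsingular points of $\ell$. Hence the stabilizer of $C$ is transitive on $C$.

We use induction on $d$, the case $d=1$ being clear. Choose a connected subset of $C$ spanning a $(d-1)$-space $W$, and let $C'$ be the component of $C\cap W$ containing it. Then $C'$ is closed. Some $y\in C\setminus W$ is not orthogonal to $W$, and by transitivity we may move $(W,y)$ so that $y\notin Y$. By induction, at least $q^{d-2}$ points $x\in C'$ lie outside $y^\perp$. The lines $xy$ meet only in $y$. Each has at least $q^2-2\ge q$ points in $C\setminus(Y\cup\{y\})$ if it is tangent, and at least $q^2-q-2\ge q$ such points otherwise.
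\end{proof}

\begin{lemma}\label{LemN1}
$H$ has no bad orbit on nonsingular points.
\end{lemma}

\begin{proof}
Suppose it has. First assume that $H$ preserves a decomposition $V=X\perp X^\perp$ with $\dim X=n/2$. If $q=2$, the nonsingular points of $X\cup X^\perp$ form an invariant set of density $1/z_m$, and $1/\theta\le1/z_m\le1/2$, which is impossible. If $q\ge3$, there are $2\nu_m(z_m-1)$ nonsingular points with a nonzero singular component, and $(q-2)(q+1)\nu_m^2$ with two nonsingular components. One of these two sets lies in $\Delta$, but both have at least $q^{n-1}$ points, contrary to~\eqref{EqnSmall}.

Next assume that $H$ is reducible. Let $R$ be a nonzero invariant subspace of least dimension $j$. Then $j\le n/2$, and $R$ is nondegenerate or totally singular. A hyperplane contains fewer than half of the nonsingular points, so those in $R^\perp$ lie in $\Delta$. If $j<n/2$, their number is at least $\nu_{m+1}\ge q^{2m}/(q+1)$ for nondegenerate $R$, and is $q^{2j}\nu_{n-2j}\ge q^{n-1}$ for totally singular $R$. This contradicts~\eqref{EqnSmall}. So $j=n/2$, and $R$ is totally singular by the first paragraph. The sets
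\[
\{\langle w\rangle\mid w\in v+R,\ \beta(w,w)=1\},\qquad\text{where }\beta(v,v)=1,
\]
have size $q^{n-1}$ and form an $H$-invariant partition of the nonsingular points. Each meets $\Gamma$ by~\eqref{EqnSmall}, so $H$ permutes them transitively. Then each meets $\Delta$, and $\delta\ge q^{1-n}>1/\theta$.

Thus $H$ is irreducible. Let $W_1,\dots,W_r$ be the spans of the connected components of $\Delta$. They are pairwise orthogonal, and they are proper subspaces by Lemmas~\ref{LemClosed} and~\ref{LemGrowth} and~\eqref{EqnSmall}. By irreducibility, $V=W_1\perp\dots\perp W_r$ with summands of equal dimension, and the first paragraph gives $r\ge3$. All nonsingular points with more than one nonzero component lie in $\Gamma$, so they have the same number of nonzero components. But the numbers $2$ and $3$ both occur unless $q=2$ and $r=n$, and then every odd number up to $n$ occurs. This forces $(n,q)=(4,2)$ and $\delta=4/40=1/\theta$, a contradiction.
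\end{proof}

\section{Infinite families: irreducible subgroups}\label{SecIrr}

Let $n=2m$ in this section. An \emph{$\bbF_q$-form} of $V$ is the $\bbF_q$-span of a basis. We name four types of subgroup of $G$ by the object they stabilize.
\begin{itemize}
\item Type $\Sp$: the set $\calB$ of points spanned by the vectors of an $\bbF_q$-form $V_0$ on which $\beta$ is a multiple of an alternating form. These points are singular, and $|\calB|=b:=(q^n-1)/(q-1)=(q+1)[m]$.
\item Type $\GO$, for $q$ odd: the set of points of an $\bbF_q$-form $V_1$ on which $\beta$ is symmetric, of sign $\epsilon=\pm1$. Its singular points form a set $\mathcal{Q}$ of size $h:=(q^m-\epsilon)(q^{m-1}+\epsilon)/(q-1)$.
\item Type $\GL$: a pair $\{U_1,U_2\}$ of complementary totally singular $m$-spaces.
\item Type $\GU$: a pair $\{X,X^\perp\}$ of nondegenerate $m$-spaces.
\end{itemize}

\begin{lemma}\label{LemTypes}
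If the types of $A$ and $B$ appear in Table~$\ref{TabTypes}$, then $(A,B)$ is not bad.
\end{lemma}

\begin{table}[htbp]
\caption{Functions constant on double cosets}\label{TabTypes}
\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Row & Types & $F$ & $N$ & $\theta_0\mu$\\
\hline
1 & $\Sp,\Sp$ & $|\calB\cap\calB'|/(q+1)$ & $[m]$ & $b$\\
2 & $\Sp,\GL$ & $|\calB\cap(U_1\cup U_2)|$ & $2(q^m-1)/(q-1)$ & $2b$\\
3 & $\Sp,\GO$ & $|\calB\cap\mathcal{Q}|$ & $h$ & $(q+1)h$\\
4 & $\Sp,\GU$ & $|\calB\cap X|$ & $\sigma_m$ & $(q+1)\sigma_m$\\
5 & $\GL,\GU$ & $|(U_1\cup U_2)\cap X|$ & $\sigma_m$ & $2\sigma_m$\\
6 & $\GL,\GL$ & $|\{(i,j)\mid U_i\cap U_j'=0\}|$ & $4$ & $4\pi q^e$\\
7 & $\GU,\GU$ & $|\{Y\in\{X,X^\perp\}\mid Y\cap X'\neq0\}|$ & $2$ & $2\pi'\theta_0$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
Move the object of $A$ by $g\in G$ and keep the object of $B$ fixed; the latter is primed when the types agree. Let $F(g)$ be the quantity in the table.

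The quadratic form $v\mapsto\beta(v,v)$ makes $V$ an orthogonal $\bbF_q$-space of dimension $2n$, in which the spaces $U_i$ and $\lambda V_0$ are maximal totally singular. Taking perpendicular spaces shows that each of them meets $X$ and $X^\perp$ in the same dimension, and that $\dim(X\cap X')=\dim(X^\perp\cap X'^\perp)$. Hence $F$ is well defined and constant on $AB$.

In Row~1, each $\lambda V_0'$ is the image of $V_0$ under some $y\in\GU(V)$. The $\bbF_q$-rank of $y-1$ is even, so $y$ preserves both families of maximal totally singular subspaces. Thus $V_0\cap\lambda V_0'$ has even dimension, and its number of points is divisible by $q+1$. Summing over $\lambda\in\bbF_{q^2}^\times/\bbF_q^\times$ shows that $F$ is an integer.

In each row $F\le N$; in Row~2 this is because $\dim_{\bbF_q}(V_0\cap U_i)\le m$. The mean $\mu$ in Rows~1--5 follows from transitivity on the $[m]\theta_0$ singular points. In Row~6, a totally singular $m$-space is complementary to $q^{m^2}$ of the $\prod_{i=1}^m(q^{2i-1}+1)$ such spaces, so $\pi=\prod_{i=1}^{m-1}(1+q^{1-2i})^{-1}$. In Row~7, $\pi'$ is the probability that $X\cap X'\neq0$. Let $\rho$ be the least positive element of $\theta_0\mu+q^e\mathbb{Z}$. By Lemma~\ref{LemMean} it is enough to show that $\rho\ge N$.

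\emph{Rows 1 and 2.} We have $b=q^e+b_1$ with $b_1=(q^e-1)/(q-1)$. In Row~1, $\rho=b_1\ge[m]$. In Row~2, $\rho=2b_1$ if $q\ge3$ and $\rho=2^e-2$ if $q=2$, so $\rho\ge N$ as $e\ge m+1$.

\emph{Row 3.} We have $qh\ge q^e$, and $(q+1)h\le2q^e$ unless $(q,\epsilon)=(3,1)$. Outside this case $\rho=(q+1)h-q^e\ge h$. Let $(q,\epsilon)=(3,1)$, so that $\rho=4\cdot3^{m-1}-2$. The four spaces $V_1\cap\lambda V_0$ are totally singular in $V_1$, so their dimensions $d_i$ are at most $m$. They lie in distinct eigenspaces of the product of the semilinear involutions fixing $V_1$ and $V_0$, so $\sum d_i\le2m$. Hence $F=\sum(3^{d_i}-1)/2\le3^m-1$, and we may take $N=3^m-1\le\rho$.

\emph{Rows 4 and 5.} Here $N\le\theta_0\mu\le q^e$, except in Row~4 with $q=2$ and $m$ even. In that case suppose that $(A,B)$ is bad, with defect $\delta$. Let $\tau$ be the semilinear involution fixing $V_0$, and let $R=X\cap(X^\perp)^\tau$ be the radical on $X$ of the alternating form $\beta(u,v^\tau)$. Its dimension is even, and is unchanged on swapping $X$ and $X^\perp$. A point $x$ lies in $R$ exactly when $x\in X$ and $x^\tau\in X^\perp$. This requires $x\neq x^\tau$, and the two points are always orthogonal and both singular or both nonsingular. So the mean number of nonsingular points of $R$ is $\nu_m^2/\nu_{n-1}<2/3$, and the mean number of singular points is at most $\sigma_m^2/\kappa<25/24$. A nonzero $R$ has at least $5$ points, whence $R=0$ on $AB$. Thus $\nu_m^2/\nu_{n-1}\le\delta\nu_m$, and $\delta\ge(2-2^{1-m})/\theta_0>1/\theta$, a contradiction.

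\emph{Row 6.} If $(m,q)=(2,2)$, then $4\pi=8/3$ and $\rho=16/3$. In the other cases with $q\le3$ we have $9/4<4\pi\le3$, so $\rho>q^e/4>4$. If $q\ge4$, then $25/8<4\pi<4$, so $\rho>q^e/8>4$.

\emph{Row 7.} Counting common points gives $\pi'\le\sigma_m^2/\sigma_n+\nu_m^2/\nu_n\le\frac15+\frac3{14}<\frac49$, so $\rho=2\pi'\theta_0$. Now generate the random space $X$ as $X_0\perp x$, where $X_0$ is nondegenerate of dimension $m-1$ and $x$ is a nonsingular point of $X_0^\perp$. If $X_0\cap X'=0$, then $X$ meets $X'$ exactly when $x$ lies in the hyperplane $(X_0+X')\cap X_0^\perp$ of $X_0^\perp$. Therefore
\[
\pi'\ge\frac{\min\{\nu_m,\,q^2\nu_{m-1}\}}{\nu_{m+1}}\ge\frac1{q^3+1}\ge\frac1{\theta_0},
\]
and $\rho\ge2$.
\end{proof}

\begin{lemma}\label{LemFour}
Let $n=4$ and $q\ge4$. If $A$ and $B$ are irreducible core-free maximal subgroups of $G$ and $A$ has type $\Sp$, then $(A,B)$ is not bad.
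\end{lemma}

\begin{proof}
Suppose that $B$ has a bad orbit on the set $\Omega$ of cosets of $A$. Put $d=(2,q-1)$. The isomorphism $L\cong\mathrm{P}\Omega_6^-(q)$ identifies $\Omega$ with an $L$-orbit of $q^2(q^3+1)/d$ nonsingular points of the orthogonal $6$-space $W$. If $q=5$, then $1563\le|\Gamma|\le1574$, and no such integer divides $|\mathrm{Aut}(L)|=2^9\cdot3^4\cdot5^6\cdot7\cdot13$. So $q\neq5$.

As $|\Delta|<q^2/d$, the lines of $W$ joining two points of $\Delta$ cover fewer than $q^3|\Delta|<|\Gamma|$ points. Hence they miss $\Gamma$. Each has at least $s=(q-1)/d$ points of $\Omega$. If $\Delta$ spanned $W$, adjoining one spanning point at a time would give $|\Delta|\ge(s-1)^5>q^2/d$. Thus $B$ is reducible on $W$. It is not parabolic, so it stabilizes a nonsingular point or a nondegenerate subspace of dimension $2$ or $3$. Accordingly it has type $\Sp$, $\GL$, $\GU$ or $\GO$ on $V$, contrary to Lemma~\ref{LemTypes}.
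\end{proof}

\section{Sporadic cases}

In this section $A$ and $B$ are irreducible core-free maximal subgroups of $G$ with $|A|\ge|B|$. We first list the pairs that Section~\ref{SecIrr} leaves open.

\begin{lemma}\label{LemOrders}
If $|B|>\frac9{10}|G:A|$, then one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item Lemma~$\ref{LemTypes}$ or Lemma~$\ref{LemFour}$ applies to $(A,B)$ or to $(B,A)$;
\item $(n,q)=(8,2)$, $A$ has type $\Sp$, and $B\cap L=3^7{:}\Sy_8$;
\item $(n,q)$ and $A\cap L$ appear in Table~$\ref{TabSmall}$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is a comparison of known orders. By Aschbacher's theorem~\cite{Aschbacher}, each of $A$ and $B$ is geometric or lies in the class $\mathcal{S}$. By~\cite[Chapter~4]{KL}, subgroups of types $\Sp$, $\GU$ and $\GL$ have indices
\[
\frac{q^{m(m-1)}}{(m,q+1)}\prod_{i=1}^{m-1}(q^{2i+1}+1),\qquad\frac{|\GU_n(q)|}{2|\GU_m(q)|^2},\qquad\frac{|\GU_n(q)|}{2|\GL_m(q^2)|}.
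\]
The first is at least $q^{n(n-1)/2-3}$, and the other two are at least $q^{n^2/2}/4$. Also $|L|\ge q^{n^2-3}$. A subgroup of orthogonal type has order at most $2f|\GO_n^\epsilon(q)|\le4fq^{n(n-1)/2}$. The order of any other irreducible geometric subgroup is at most $2f$ times one of
\begin{gather*}
\frac{k!\,|\GU_{n/k}(q)|^k}{q+1}\ \ (k\ge3),\qquad\frac{r|\GU_{n/r}(q^r)|}{q+1},\quad|\PGU_n(q^{1/r})|\ \ (r\text{ an odd prime}),\\
|\PGU_a(q)||\PGU_{n/a}(q)|,\qquad n^2|\Sp_{2k}(r)|\ \ (n=r^k),\qquad k!\,|\PGU_a(q)|^k\ \ (n=a^k),
\end{gather*}
where $1<a<n$. By Liebeck~\cite[Theorem~4.1]{Liebeck}, a member of $\mathcal{S}$ in a unitary group has order less than $q^{6n}$.

For $n\ge13$, the subgroups in the last display and those in $\mathcal{S}$ have order at most $\max\{q^{6n},q^{n^2/3+n}\}$. So $|A|^2>\frac9{10}|L|$ forces $A$ to have type $\Sp$, $\GU$ or $\GL$. The bounds on the indices then force $B$ to have one of these types, or type $\GO$ when $A$ has type $\Sp$. This is~(a).

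For $n\le12$ all maximal subgroups are listed in~\cite[Chapter~8]{BHR}, and we make the same two comparisons with the exact orders. The condition $|A|>\frac9{10}|L:A\cap L|$ leaves types $\Sp$, $\GU$ and $\GL$ and the subgroups in Table~\ref{TabSmall}. When $(n,q)$ is not in that table, the condition on $|B|$ leaves (a) and~(b).
\end{proof}

\begin{table}[htbp]
\caption{Small cases}\label{TabSmall}
\small
\begin{tabular}{|l|l|l|l|l|}
\hline
$(n,q)$ & $\theta$ & $A\cap L$ & $|G:A|$ & Candidates for $|\Gamma|$\\
\hline
$(3,3)$ & 28 & $\PSL_2(7)$, $4^2{:}\Sy_3$ & 36, 63 & none\\
$(3,4)$ & 65 & $5^2{:}\Sy_3$ & 416 & none\\
$(3,5)$ & 126 & $\A_7$, $\M_{10}$ & 50, 175 & none\\
$(4,2)$ & 10 & $\Sy_6$, $3^3{:}\Sy_4$ & 36, 40 & none\\
$(5,2)$ & 33 & $3^4{:}\Sy_5$ & 1408 & none\\
\hline
$(4,3)$ & 28 & type $\Sp$, type $\GU$, order 720 & 126, 2835, 4536 & none\\
 & & $\PSL_3(4)$ & 162 & 160\\
 & & $2^4{:}\A_6$ & 567 & 560\\
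 & & $\A_7$ & 1296 & 1260 ($\A_7$)\\
\hline
$(6,2)$ & 33 & type $\GU$, $3^4{:}\Sy_6$, type $\GL$ & 98560, 157696, 228096 & none\\
 & & $\PSU_4(3).2$ & 1408 & 1386 ($\M_{22}$)\\
 & & $\Sp_6(2)$ & 6336 & 6160 ($\M_{22}$)\\
 & & $\M_{22}$ & 20736 & 20160 ($\M_{22}$, type $\GL$)\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{LemIrr}
The pair $(A,B)$ is not bad.
\end{lemma}

\begin{proof}
Suppose that $B$ has a bad orbit $\Gamma$ on the cosets of $A$. Then (b) or~(c) of Lemma~\ref{LemOrders} holds. In~(b), $|\Gamma|$ divides $2\cdot3^7\cdot8!=176359680$ and is less than $|G:A|=156930048$. So $|\Gamma|\le88179840<\frac9{10}|G:A|$, a contradiction.

In~(c), the last column of Table~\ref{TabSmall} lists the integers strictly between $(1-1/\theta)|G:A|$ and $|G:A|$ that divide the order of some admissible $B$. The possibilities for $B\cap L$ are in parentheses where we need them. The orders, and the facts about these groups used below, can be found in~\cite{Atlas,BHR}.

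Let $(n,q)=(4,3)$. The primitive actions of degrees $162$ and $567$ have self-paired suborbits of lengths $56$ and $30$. As $160>56\cdot2$ and $560>30\cdot7$, Lemma~\ref{LemGraph}(a) excludes the first two candidates. For each subgroup $\A_7$, the orthogonal $6$-space is the deleted permutation module over $\bbF_3$. So the normalizer of $\A_7$ has an orbit of length $7$ on the $112$ singular points of that space, given by the vectors with six equal nonzero coordinates. The size of the intersection of two such orbits has mean $\mu=49/112$ and is at most $7$. Since $7\le28\mu\le27$, Lemma~\ref{LemMean} excludes the third candidate.

Let $(n,q)=(6,2)$. There are $693$ singular points and $891$ totally singular $3$-spaces. The normalizer of $\M_{22}$ preserves a set $\mathcal{D}$ of $22$ of these spaces, the Mathieu dual hyperoval (see~\cite{Yoshiara}). Its members meet pairwise in $231$ distinct points, forming a set $\Sigma$.

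Suppose that $|\Gamma|=1386$. The group $A$ preserves the set of the $126$ centres of its transvections. The intersection of a random image of this set with $\Sigma$ has mean size $126\cdot231/693=42$. As $11\nmid|A|$, the $22$ elements of $\Delta$ form one orbit of $\M_{22}$. Let $c$ and $c'$ be the intersection sizes on $\Gamma$ and on $\Delta$. Then $63c+c'=64\cdot42$, so $c'\equiv42\pmod{63}$. But the stabilizer $\PSL_3(4)$ of an element of $\Delta$ has orbits of lengths $21$ and $210$ on $\Sigma$. Since $c'\le126$, this gives $c'\in\{0,21\}$, a contradiction.

Suppose that $|\Gamma|=6160$, which is prime to $3$. Then a Sylow $3$-subgroup of $\M_{22}$ lies in a conjugate of $\Sp_6(2)$, so its preimage in $\SU_6(2)$ splits over the centre. By Gasch\"utz's theorem the preimage of $\M_{22}$ splits too. However, that preimage is the perfect group $3.\M_{22}$.

Suppose that $|\Gamma|=20160$. If $B\cap L=\M_{22}$, then a point stabilizer in $B\cap L$ has order $22$ or $44$, whereas the normalizer of a Sylow $11$-subgroup of $\M_{22}$ has order $55$. If $B$ has type $\GL$, consider $F=|\mathcal{D}\cap\{U_1,U_2\}|$. Any two members of $\mathcal{D}$ meet, so $F\le1$. The mean is $\mu=44/891$, and $1\le33\mu\le32$. This contradicts Lemma~\ref{LemMean}.
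\end{proof}

\section{Proof of Theorem~\ref{Thm}}

We need the following consequence of~\cite[Theorem~A]{LPS}.

\begin{lemma}\label{LemLPS}
Let $G=AB$ with $A$ and $B$ core-free and maximal. Then, after swapping $A$ and $B$ if necessary, one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $n$ is even and $B=\N_1$;
\item $n=3$ and $B=\Pa_1$;
\item $(n,q)=(4,2)$, $A\cap L=3^3{:}\Sy_4$ and $B=\Pa_2$;
\item $(n,q)=(9,2)$, $A=\J_3$ or $\J_3.2$, and $B=\Pa_1$;
\item $(n,q)=(4,3)$, $|G:L|\le4$, $A\cap L=\PSL_3(4)$, and $B$ is $\Pa_1$, $\Pa_2$ or of type $\Sp$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LemMax}
No pair $(A,B)$ of core-free maximal subgroups of $G$ is bad.
\end{lemma}

\begin{proof}
Suppose that $(A,B)$ is bad. By Lemma~\ref{LemIrr} we may assume that $B$ is reducible, so $B=\Pa_k$, or $B=\N_k$ with $k<n/2$. By Lemmas~\ref{LemP1}, \ref{LemPm} and~\ref{LemN1}, we are in the situation of Lemma~\ref{LemMiddle}. Thus $n\ge5$ and $G=A\Pa_1$. Since $\N_1$ is intransitive on singular points, Lemma~\ref{LemLPS} shows that $(n,q)=(9,2)$ and that $|A|$ divides $2|\J_3|=100465920$. If $B=\Pa_2$, then $|G:B|=23625189$, and a divisor of $2|\J_3|$ below this number is at most $2|\J_3|/5<\frac9{10}|G:B|$. Otherwise $|G:B|\ge|G:\Pa_3|=185626485>\frac{10}9|A|$. In both cases the defect exceeds $1/10$.
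\end{proof}

By Lemma~\ref{LemSharp}, it remains to show that $G$ has no bad pair. Choose a counterexample with $|G|$ minimal over all $n$ and $q$, and let $(H,K)$ be a bad pair, with defect $\delta$.

We first reduce as in~\cite[Lemma~2]{LPS96}. Since $|G:L|\le2f(q+1)<\theta$, Lemma~\ref{LemDefect}(a),(b) gives $G=(HL)K$ and shows that $(H,K\cap HL)$ is bad in $HL$. By minimality $HL=G$, and likewise $KL=G$. Take maximal subgroups $A\ge H$ and $B\ge K$. They are core-free, so $G=AB$ by Lemma~\ref{LemMax}, and we may assume that they are as in Lemma~\ref{LemLPS}.

The pair $(H,B)$ is not bad. For reducible $B$ this is Lemma~\ref{LemP1}, \ref{LemPm} or~\ref{LemN1}. For $B$ of type $\Sp$ in case~(e), it holds because $|G:B|=126$ and none of $122,\dots,125$ divides $|G|$. Therefore $G=HB$, and Lemma~\ref{LemDefect}(b) shows that
\[
(H\cap B,\,K)\ \text{ is a bad pair in $B$, with defect $\delta$.}
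\]
By Lemma~\ref{LemDefect}(c), a pair stays bad when we factor out a normal subgroup of order at most $\theta$. Write $1-\delta=u/v$ in lowest terms. Then $u$ divides $|A\cap B|=|A|/|G:B|$, $v$ divides $|B|$, and $0<v-u<u/(\theta-1)$.

In case~(a), factoring out a normal subgroup of $B$ of order at most $q+1$ leaves a group between $\PSU_{n-1}(q)$ and $\PGaU_{n-1}(q)$. As $\theta(n-1,q)=\theta_0\le\theta$, this contradicts minimality unless $(n,q)=(4,2)$. In that case, and in case~(b), all chief factors of $B$ have order less than $\theta$. We would then obtain a bad pair in the trivial group.

In case~(c), $u$ divides $48$ and $u\ge10$. As $v$ divides $1920$ and is prime to $u$, we get $v<u$, a contradiction.

In case~(d), $u$ divides $2|\J_3|/43605=2304$ and $u>512$. Coprimality forces $v=u+1\in\{577,769,1153,2305\}$, and none of these divides $|G|$.

Finally consider case~(e), where $\theta=28$. If $B$ has type $\Sp$, then $B\cap L\cong\PSU_4(2)$. Factoring out its centralizer, which has order at most $4$, gives a smaller counterexample because $\theta(4,2)=10$. So $B=\Pa_1$ or $\Pa_2$, and $u$ divides $288$ or $720$ respectively. As $v$ divides $2^{10}\cdot3^6\cdot5$, the only possibility is $u/v=80/81$ with $B=\Pa_2$.

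Let $R=3^4$ be the unipotent radical of $B$. Since $81\nmid|B/R|$, the same arithmetic shows that the image of our pair in $B/R$ is not bad. Thus $B=(H\cap B)KR$, and $(H\cap KR,K)$ has defect $1/81$ in $KR$. It follows that $R$ is regular on the $81$ cosets of $K$ in $KR$, and that $H\cap KR$ fixes one coset and is transitive on the other $80$. Then all nonidentity elements of $R$ are conjugate in $G$. This is false, as only some of them are transvections. The proof of Theorem~\ref{Thm} is complete.\qed

\end{document}
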